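\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,eucal,mathrsfs}

\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\larrow}{\longleftarrow}
\newcommand{\bu}{\bullet}
\newcommand{\ocn}{\odot}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Hom}{Hom}

\newcommand{\coh}{{\operatorname{\mathsf{coh--}}}}
\newcommand{\Contra}{{\operatorname{\mathsf{--Contra}}}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\fl}{\mathsf{flat}}
\newcommand{\bctr}{\mathsf{bctr}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\sop}{{\mathsf{op}}}
\newcommand{\id}{{\mathrm{id}}}

\newcommand{\R}{\mathfrak R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}

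\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}

\newcommand{\rL}{\mathscr L}
\newcommand{\rQ}{\mathscr Q}
\newcommand{\rU}{\mathscr U}
\newcommand{\rV}{\mathscr V}

\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Compact generators via towers]
{Compact generators for contramodules \\
via towers of quasi-isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 Let $\R$ be a complete, separated topological ring in which countably
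many open right ideals form a base of neighborhoods of zero.
 Positselski and \v S\v tov\'\i\v cek proved that if $\R$ is
topologically right coherent, then the contraderived category of left
$\R$-contramodules is compactly generated, with the compact objects
anti-equivalent to the bounded derived category of coherent discrete
right $\R$-modules.
 We give a short elementary proof.
 It rests on resolving a bounded complex of coherent modules by a tower
of surjective quasi-isomorphisms of such complexes, whose limit consists
of countable powers of~$\R$.
 The same towers prove the flat and projective periodicity theorem
for $\R$-contramodules with no coherence assumption.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 J\o rgensen~\cite{Jor} discovered that, for a large class of coherent
rings, the homotopy category of complexes of projective left modules is
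compactly generated.
 Its compact objects are the duals of the projective resolutions of
bounded complexes of finitely presented right modules.
 Neeman~\cite{Neem} extended this to all right coherent rings.
 He also proved, over any ring, that a complex of flat modules is right
orthogonal to all complexes of projectives exactly when it is acyclic
with flat modules of cocycles~\cite[Theorem~8.6]{Neem}.
 This is a strong form of the flat and projective periodicity theorem
of Benson and Goodearl~\cite{BG}.
 Parallel results on complexes of injective and fp-injective objects are
due to Krause~\cite{Kra}, \v S\v tov\'\i\v cek~\cite{Sto}, and
Dalezios~\cite{Dal}.

 Now let $\R$ be a complete, separated topological ring in which
countably many open right ideals form a base of neighborhoods of zero.
 Left modules are then replaced by left $\R$-contramodules, and right
modules by discrete right $\R$-modules.
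 Following Becker~\cite{Bec}, one calls a complex of contramodules
\emph{contraacyclic} if all morphisms into it from complexes of
projective contramodules are null-homotopic.
 The \emph{contraderived category} $\sD^\bctr(\R\Contra)$ is the Verdier
quotient of the homotopy category $\Hot(\R\Contra)$ by these complexes.
 It is equivalent to the homotopy category of projectives
$\Hot(\R\Contra_\proj)$ \cite[Corollary~7.4]{PSder}.

 Suppose that $\R$ is topologically right coherent, and let $\coh\R$ be
the abelian category of coherent discrete right $\R$-modules.
 Positselski and \v S\v tov\'\i\v cek~\cite[Theorem~11.2]{PS} proved
that $\sD^\bctr(\R\Contra)$ is compactly generated, and constructed
a fully faithful triangulated functor
$$
 \Xi\colon\sD^\bb(\coh\R)^\sop\rarrow\sD^\bctr(\R\Contra)
$$
whose essential image is the class of all compact objects.
 Our purpose is to give a simpler proof of this result, under the same
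hypotheses (Theorem~\ref{main-theorem}).

 The proof in~\cite{PS} is the only earlier one known to us.
 It develops a theory of exact categories of strict pro-objects in
order to construct $\Xi$ and prove it fully faithful.
 Compactness is established using flat contramodules and
a pro-contratensor product.
 Generation requires three successive homotopy limit or colimit
constructions and a result on well-generated
categories~\cite[Proposition~4.9]{SaoSt}.
 We keep the idea, taken from~\cite{Jor,PS}, that $\Xi(\N^\bu)$ should
be the dual of a resolution of $\N^\bu$ by powers of~$\R$.
 None of the tools just listed enters our proof of the theorem.

 We use instead a single device.
 A \emph{tower} is an inverse sequence of termwise surjective morphisms
of bounded complexes of discrete modules.
 Two facts about towers of complexes of coherent modules carry the proof.
\begin{enumerate}
\item[(A)] Every complex of countable powers of $\R$ is the limit of
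such a tower.
\item[(B)] Every bounded complex of coherent modules is the first member
of such a tower in which all the maps are quasi-isomorphisms and
the limit is a complex of countable powers of~$\R$.
\end{enumerate}
 The main point is~(B).
 Its tower is built inside $\coh\R$, by taking one fibered product
at each step.
 Morphisms \emph{into} the limit of a tower are computed by
the Mittag-Leffler lemma.
 Applied to~(B), this gives compactness; applied to~(A) and followed
by Zorn's lemma, it gives generation.
 Morphisms \emph{from} the limit to a bounded complex of discrete modules
factor through a finite stage.
 For the tower in~(B), such a factorization is a fraction representing
a morphism in $\sD^\bb(\coh\R)$, and this gives full faithfulness.

 The proof occupies Sections~\ref{prelim-secn}--\ref{generation-secn}.
 Beyond the basic properties of free contramodules and coherent objects,
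it quotes only three general facts about triangulated categories, which
are stated in Section~\ref{generation-secn}.
 Borrowed ideas are credited where they occur.

 Section~\ref{periodicity-secn} is not needed for the main theorem.
 There we use the towers to prove the contramodule version of Neeman's
periodicity theorem for every ring $\R$ as in the second paragraph.
 It was known when $\R$ has a base of two-sided
ideals~\cite{Pbc} and when $\R$ is topologically right
coherent~\cite[Theorem~11.3]{PS}.

\Section{Preliminaries on Contramodules and Discrete Modules}
\label{prelim-secn}

 From now on, $\R$ is a complete, separated topological ring having
a countable base of neighborhoods of zero formed by open right ideals.
 \emph{Modules} are right $\R$-modules, and \emph{contramodules} are
left $\R$-contramodules.
 We write $\Hot(\sE)$ for the homotopy category of unbounded complexes
in an additive category~$\sE$, and $[A^\bu,B^\bu]$ for its groups
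of morphisms.
 The set of nonnegative integers is denoted by~$\omega$.

 A family $(r_x)_{x\in X}$ in $\R$ \emph{converges to zero} if each open
right ideal contains $r_x$ for all but finitely many~$x$.
 Such a family is summable, and only countably many of its members
are nonzero.
 Let $\R[[X]]$ be the set of formal combinations $\sum_x r_xx$ whose
coefficients converge to zero.
 Substitution of combinations into combinations makes
$X\mapsto\R[[X]]$ a monad on sets, and contramodules are its algebras.
 They form a cocomplete abelian category $\R\Contra$ with an exact,
faithful forgetful functor to abelian
groups; see~\cite[Sections~1.2 and~5]{PR}.
 A morphism from the \emph{free} contramodule $\R[[X]]$ to
a contramodule $\fB$ is the same as a map of sets $X\to\fB$.
 The projective contramodules are the direct summands of the free ones.

\begin{lem} \label{swindle}
 Every complex of projective contramodules is homotopy equivalent to
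a complex of free ones.
\end{lem}

\begin{proof}
 For each term $\fP^i$, the Eilenberg swindle gives a free
contramodule $\fG^i$ with $\fP^i\oplus\fG^i$ free.
 Add to $\fP^\bu$ the contractible complexes $\id\colon\fG^i\to\fG^i$,
placed in degrees $i$ and $i+1$.
 The new terms $\fP^i\oplus\fG^i\oplus\fG^{i-1}$ are free.
\end{proof}

 For topological modules, $\Hom_\R$ will denote the group of
\emph{continuous} linear maps, and also the corresponding complex of
morphisms between complexes.
 For contramodules we write $\Hom^\R$.
 A \emph{power} of $\R$ is a topological module isomorphic to $\R^X$
with the product topology; it is a \emph{countable power} if $X$ can be
taken finite or countable.
 Let $\sP$ be the category of powers of $\R$, and let $e_x\in\R^X$ be
the coordinate vectors.
 The next lemma is the free case of the duality
of~\cite[Theorem~3.1]{PSsp}.

\begin{lem} \label{duality}
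 The rule\/ $\R[[X]]\mapsto\R[[X]]^*=\R^X$ extends to an additive
anti-equivalence between the category of free contramodules
and\/~$\sP$.
\end{lem}

\begin{proof}
 A morphism $a\colon\R[[X]]\to\R[[Y]]$, \ $x\mapsto\sum_y a_{xy}y$, is
a matrix whose rows converge to zero, and morphisms compose by matrix
multiplication.
 We define $a^*\colon\R^Y\to\R^X$ by $a^*(v)_x=\sum_y a_{xy}v_y$.
 It suffices to check that this identifies the rows $(a_y)_{y\in Y}$
converging to zero with the continuous linear maps $\R^Y\to\R$;
compatibility with composition is then seen on the coordinate vectors.

 Given such a row, the family $(a_yv_y)$ converges to zero, so it is
summable.
 For an open right ideal $\fI$, the sum lies in $\fI$ as soon as
$a_yv_y\in\fI$ for the finitely many~$y$ with $a_y\notin\fI$.
 Hence the sum depends continuously on~$v$.
 Conversely, if $f\colon\R^Y\to\R$ is continuous and linear, then
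the row $(f(e_y))$ converges to zero, because $(e_y)$ does.
 This row determines~$f$, since the $e_y$ span a dense submodule.
\end{proof}

 The two lemmas provide a triangulated equivalence
\begin{equation} \label{hot-duality}
 \Hot(\R\Contra_\proj)\simeq\Hot(\sP)^\sop.
\end{equation}
 Coproducts in $\Hot(\R\Contra_\proj)$ exist and are formed termwise,
as in $\Hot(\R\Contra)$.
 They correspond to termwise products in $\Hot(\sP)$.

 A module is \emph{discrete} if all its elements have open annihilators.
 We give such modules the discrete topology.
 A continuous linear map from $\R^X$ to a discrete module $\N$ has
open kernel, so it factors through a finite subproduct $\R^S$;
in particular, its image is finitely generated.
 Every linear map $\R^S\to\N$ is continuous.
 Therefore
\begin{equation} \label{hom-from-power}
 \Hom_\R(\R^X,\N)\simeq\bigoplus\nolimits_{x\in X}\N.
\end{equation}

\begin{lem} \label{hom-to-bounded}
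 Let $\rQ^\bu$ range over complexes in\/ $\sP$ and\/ $\N^\bu$ over
bounded complexes of discrete modules.
 Then the functor\/ $\Hom_\R(\rQ^\bu,\N^\bu)$ \par
\textup{(a)} is exact and preserves quasi-isomorphisms in the second
argument; \par
\textup{(b)} takes products in the first argument to direct sums.
\end{lem}

\begin{proof}
 Each term of $\Hom_\R(\rQ^\bu,\N^\bu)$ is a finite sum of
groups~\eqref{hom-from-power}.
 This gives~(b) and the exactness in~(a).
 The canonical truncations of a bounded acyclic complex form a finite
filtration with contractible quotients, so $\Hom_\R(\rQ^\bu,{-})$
takes it to an acyclic complex.
 Apply this to the cone of a quasi-isomorphism.
\end{proof}

 A finitely generated discrete module is \emph{coherent} if every
morphism into it from a finitely generated discrete module has
a finitely generated kernel.
 The ring $\R$ is \emph{topologically right coherent} if every discrete
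module is a quotient of a direct sum of coherent ones.
 In this case the coherent modules are the finitely presentable objects
of the category of discrete modules.
 They form an essentially small abelian subcategory $\coh\R$, closed
under finite direct sums, kernels, cokernels, and finitely generated
submodules~\cite[Sections~2 and~4]{Roo}.

 Fix a base of neighborhoods of zero
$\fI_0\supset\fI_1\supset\fI_2\supset\dotsb$ formed by open right
ideals.
 \emph{If\/ $\R$ is topologically right coherent, we choose it so that
all the modules\/ $\R/\fI_m$ are coherent.}
 This is possible, as observed by Roos.
 Indeed, for an open right ideal $\fI$, the coset $1+\fI$ is the image
of some element~$c$ under a morphism from a coherent module to $\R/\fI$.
 The annihilator $\fJ$ of~$c$ is open and contained in $\fI$, and
$\R/\fJ\simeq c\R$ is coherent.

\Section{Towers of Bounded Complexes} \label{towers-secn}

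 A \emph{tower} is a sequence
$$
 \N_0^\bu\larrow\N_1^\bu\larrow\N_2^\bu\larrow\dotsb
$$
of termwise surjective morphisms of bounded complexes of discrete
modules.
 The bounds for $\N_k^\bu$ may depend on~$k$.
 The \emph{limit} of the tower is the complex of topological modules
$\rL^\bu=\varprojlim_k\N_k^\bu$.
 The projections $\rL^i\to\N_k^i$ are surjective, and their kernels
form a base of neighborhoods of zero in~$\rL^i$.

 We use the classical Mittag-Leffler lemma in the following form.

\begin{lem} \label{mittag-leffler}
 If $A_0^\bu\leftarrow A_1^\bu\leftarrow\dotsb$ are termwise surjective
quasi-isomorphisms of complexes of abelian groups, then\/
$\varprojlim_k A_k^\bu\to A_0^\bu$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
 This map is surjective with kernel $\varprojlim_k K_k^\bu$, where
the complexes $K_k^\bu=\ker(A_k^\bu\to A_0^\bu)$ are acyclic and have
surjective transition maps.
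 So $\varprojlim_k K_k^\bu$ is the kernel of the surjective endomorphism
$\id-\mathrm{shift}$ of the acyclic complex $\prod_k K_k^\bu$.
 Hence it is acyclic.
\end{proof}

\begin{lem} \label{hom-and-towers}
 Let $\rL^\bu$ be the limit of a tower $(\N_k^\bu)$. \par
\textup{(a)} Let $\rQ^\bu$ be a complex in\/~$\sP$.
 If\/ $\Hom_\R(\rQ^\bu,{-})$ takes all the maps of the tower to
quasi-isomorphisms, then $[\rQ^\bu,\rL^\bu]\to[\rQ^\bu,\N_0^\bu]$ is
bijective. \par
\textup{(b)} For any bounded complex of discrete modules\/ $\M^\bu$,
the natural map\/ $\varinjlim_k[\N_k^\bu,\M^\bu]\to[\rL^\bu,\M^\bu]$ is
bijective.
\end{lem}

\begin{proof}
 Part~(a): we have $\Hom_\R(\rQ^\bu,\rL^\bu)=
\varprojlim_k\Hom_\R(\rQ^\bu,\N_k^\bu)$, and the transition maps are
surjective by Lemma~\ref{hom-to-bounded}(a).
 Apply Lemma~\ref{mittag-leffler}.

 Part~(b): a continuous linear map from $\rL^i$ to a discrete module
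factors uniquely through $\N_k^i$ for large~$k$.
 As $\M^\bu$ is bounded, it follows that $\Hom_\R(\rL^\bu,\M^\bu)=
\varinjlim_k\Hom_\R(\N_k^\bu,\M^\bu)$.
 Pass to~$H^0$.
\end{proof}

 Here is fact~(A) of the Introduction.

\begin{prop} \label{every-complex-is-limit}
 Every complex $\rL^\bu$ of countable powers of\/ $\R$ is the limit of
a tower with\/ $\N_0^\bu=0$.
 If\/ $\R$ is topologically right coherent, the tower can be chosen to
consist of complexes in\/ $\coh\R$.
\end{prop}

\begin{proof}
 Write $\rL^i=\R^{X_i}$ with $X_i\subset\omega$.
 Put $\E_k^i=(\R/\fI_k)^{\{x\in X_i\mid x<k\}}$ for $k>|i|$, and
$\E_k^i=0$ for $k\le|i|$.
 The kernels $\rV_k^i$ of the projections $\rL^i\to\E_k^i$ form
a descending base of neighborhoods of zero in~$\rL^i$.
 So do the submodules
$$
 \rU_k^i=\rV_k^i\cap d^{-1}(\rV_k^{i+1}),
$$
and $\rU_k^\bu$ is a subcomplex.
 Thus $\rL^\bu$ is the limit of the complexes
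$\N_k^\bu=\rL^\bu/\rU_k^\bu$.
 The module $\N_k^i$ embeds into $\E_k^i\oplus\E_k^{i+1}$, and it is
finitely generated, being a discrete quotient of a power of~$\R$.
 Hence $\N_k^\bu$ is bounded, vanishes for $k=0$, and has coherent
terms if $\R$ is topologically right coherent.
\end{proof}

 We turn to fact~(B).
 Put
$$
 \G_m=(\R/\fI_m)^m, \qquad m\ge0.
$$
 For $n>m$, the \emph{standard projection} $\G_n\to\G_m$ reduces
the first $m$ coordinates modulo $\fI_m$ and discards the others.
 Thus $\G_0=0$ and $\varprojlim_m\G_m=\R^\omega$ as a topological module.

\begin{lem} \label{absorption}
 Let $p\colon\M\to\G_m$ be a surjective morphism from a finitely
generated discrete module.
 Then there exist $n>m$ and a surjective morphism $q\colon\G_n\to\M$
such that $pq$ is the standard projection.
\end{lem}

\begin{proof}
 Lift the coordinate generators of $\G_m$ to $b_1,\dotsc,b_m\in\M$.
 Extend this list to a generating family $b_1,\dotsc,b_l$ of~$\M$.
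 Subtracting linear combinations of $b_1,\dotsc,b_m$, we may assume
that $p(b_j)=0$ for $j>m$.
 Choose $n>l$ such that $\fI_n$ annihilates all the~$b_j$.
 Let $q$ take the $j$-th generator of $\G_n$ to $b_j$ for $j\le l$,
and to~$0$ for $j>l$.
\end{proof}

\begin{prop} \label{resolving-tower}
 Let\/ $\R$ be topologically right coherent, and let\/ $\N^\bu$ be
a bounded complex in\/ $\coh\R$ vanishing in degrees~$>c$.
 Then there is a tower of quasi-isomorphisms of complexes in\/ $\coh\R$
with\/ $\N_0^\bu=\N^\bu$ whose limit has the term\/ $\R^\omega$ in each
degree~$\le c$ and vanishes in degrees~$>c$.
\end{prop}

\begin{proof}
 Choose a sequence $i_0$, $i_1$,~\dots\ of integers $\le c$ in which
each such integer occurs infinitely often.
 Step~$k$ of the construction will produce $\N_{k+1}^\bu$ from
$\N_k^\bu$, and make its term of degree~$i_k$ one of the modules~$\G_n$.

 Put $i=i_k$.
 If there is an index $j<k$ with $i_j=i$, take the last one, and let
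$p\colon\N_k^i\to\N_{j+1}^i=\G_m$ be the transition map.
 Otherwise, let $p$ be the map $\N_k^i\to\G_0=0$.
 Choose $q\colon\G_n\to\N_k^i$ as in Lemma~\ref{absorption}, and define
$\N_{k+1}^\bu$ to be the complex
\begin{equation} \label{step}
 \dotsb\rarrow\N_k^{i-2}\xrightarrow{(d,0)}
 \N_k^{i-1}\times_{\N_k^i}\G_n\xrightarrow{\mathrm{pr}_2}\G_n
 \xrightarrow{\,dq\,}\N_k^{i+1}\rarrow\dotsb,
\end{equation}
which differs from $\N_k^\bu$ only in degrees $i-1$ and~$i$.
 It is a bounded complex in $\coh\R$.
 The maps $\mathrm{pr}_1$ and~$q$ define a termwise surjective morphism
$\N_{k+1}^\bu\to\N_k^\bu$.
 Its kernel is the contractible complex $\id\colon\ker q\to\ker q$, so
it is a quasi-isomorphism.

 Fix $i\le c$.
 The modules $\N_{k+1}^i$ with $i_k=i$ form a cofinal subsequence of
$(\N_k^i)_{k\in\omega}$.
 By the choice of the maps~$q$, it is an infinite subsequence of
$(\G_m)_{m\in\omega}$ with the standard projections as transition maps.
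 So its limit is~$\R^\omega$.
\end{proof}

\begin{rem}
 Lemma~\ref{absorption} is the absorption property familiar from
projective Fra\"\i ss\'e limits and Fra\"\i ss\'e
sequences~\cite{IS,Kub}, and the bookkeeping above is customary in
that subject.
 The use of an inverse system of quasi-isomorphisms in place of
a projective resolution goes back to Deligne's definition of derived
functors~\cite[\S1.2]{Del}.
\end{rem}

\Section{The Functor $\Xi$ and Its Full Faithfulness} \label{Xi-secn}

 In this section $\R$ is topologically right coherent.
 For each bounded complex $\N^\bu$ in $\coh\R$, choose a tower as in
Proposition~\ref{resolving-tower}.
 Let $\Phi(\N^\bu)\in\Hot(\sP)$ be its limit and
$\eps_\N\colon\Phi(\N^\bu)\to\N^\bu$ the projection.
 By Lemmas~\ref{hom-to-bounded}(a) and~\ref{hom-and-towers}(a),
composition with~$\eps_\N$ is a bijection
\begin{equation} \label{universal}
 [\rQ^\bu,\Phi(\N^\bu)]\simeq[\rQ^\bu,\N^\bu]
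 \qquad\text{for all $\rQ^\bu\in\Hot(\sP)$}.
\end{equation}
 Equalities of morphisms below are understood up to homotopy.

 As with ordinary projective resolutions, this universal property makes
$\Phi$ a triangulated functor on the bounded homotopy category
of $\coh\R$.
 Namely, for $f\colon\M^\bu\to\N^\bu$, the morphism $\Phi(f)$ is
defined by $\eps_\N\Phi(f)=f\eps_\M$.
 The property~\eqref{universal} is stable under shifts.
 Complete $\Phi(f)$ and~$f$ to distinguished triangles, and
$(\eps_\M,\eps_\N)$ to a morphism between them.
 By the five lemma, its third component also has
the property~\eqref{universal}, which identifies the first triangle
with the image of the second.

 By~\eqref{universal}, Lemma~\ref{hom-to-bounded}(a), and the Yoneda
lemma, $\Phi$ inverts quasi-isomorphisms.
 So it descends to a triangulated functor on $\sD^\bb(\coh\R)$.

\begin{prop} \label{fully-faithful}
 The functor\/ $\Phi\colon\sD^\bb(\coh\R)\to\Hot(\sP)$ is fully
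faithful.
\end{prop}

\begin{proof}
 Let $(\M_k^\bu)$ be the tower chosen for $\M^\bu$.
 Denote its projections by $\pi_k\colon\Phi(\M^\bu)\to\M_k^\bu$ and
$s_k\colon\M_k^\bu\to\M^\bu$.
 Then $s_k$ is a quasi-isomorphism and $s_k\pi_k=\eps_\M$.

 Let $u\colon\Phi(\M^\bu)\to\Phi(\N^\bu)$ be a morphism.
 By Lemma~\ref{hom-and-towers}(b), we have $\eps_\N u=f\pi_k$ for
some~$k$ and some $f\colon\M_k^\bu\to\N^\bu$.
 Use~\eqref{universal} to lift $\pi_k$ to
$t\colon\Phi(\M^\bu)\to\Phi(\M_k^\bu)$.
 Then $\Phi(s_k)t=\id$ and $\Phi(f)t=u$, as one sees by composing
with $\eps_\M$ and~$\eps_\N$, respectively.
 Hence $u=\Phi(fs_k^{-1})$, and $\Phi$ is full.

 Every morphism of the derived category is a fraction, so for
faithfulness it suffices to consider a morphism of complexes
$f\colon\M^\bu\to\N^\bu$ with $\Phi(f)=0$.
 Then $f\eps_\M=0$, and Lemma~\ref{hom-and-towers}(b) gives $fs_k=0$
for some~$k$.
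 Thus $f$ vanishes in $\sD^\bb(\coh\R)$.
\end{proof}

 Composing $\Phi$ with the duality~\eqref{hot-duality}, we get a fully
faithful triangulated functor
$$
 \Xi\colon\sD^\bb(\coh\R)^\sop\rarrow\Hot(\R\Contra_\proj).
$$
 For a complex of free contramodules $\fQ^\bu$,
the bijection~\eqref{universal} becomes a natural isomorphism
\begin{equation} \label{hom-from-Xi}
 [\Xi(\N^\bu),\fQ^\bu]\simeq[(\fQ^\bu)^*,\N^\bu].
\end{equation}

\begin{rem}
 Our $\Xi$ is isomorphic to the functor of~\cite[Section~8]{PS}.
 That functor dualizes a bounded above resolution of $\N^\bu$ by
summands of countable powers of~$\R$, taken in the exact category of
countable strict pro-objects in $\coh\R$.
 The kernel of $\eps_\N$ is the limit of the tower of acyclic complexes
$\ker(\N_k^\bu\to\N^\bu)$.
 Their cocycles are coboundaries, so they too have surjective transition
maps.
 Thus $\Phi(\N^\bu)$ is a resolution of that kind.
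\end{rem}

\Section{Compact Generation} \label{generation-secn}

 The following reduction combines Kaplansky's countable closure
argument~\cite{Kap} with the proof of the Eklof
lemma~\cite[Lemma~1]{ET}.
 For complexes of modules, compare~\cite[Theorem~5.9]{Neem}
and~\cite[Theorem~A.3]{BGH}.

\begin{lem} \label{countable-test}
 Let\/ $\fB^\bu$ be a complex of contramodules such that
$[\fP^\bu,\fB^\bu]=0$ whenever the terms of\/ $\fP^\bu$ are free
contramodules on at most countable sets.
 Then\/ $\fB^\bu$ is contraacyclic.
\end{lem}

\begin{proof}
 By Lemma~\ref{swindle}, it suffices to find a null-homotopy for
a morphism $f\colon\fP^\bu\to\fB^\bu$, where $\fP^i=\R[[X_i]]$ for
arbitrary sets~$X_i$.
 Call a subset $Y$ of $X=\coprod_i X_i$ \emph{closed} if
the combination $d(y)$ involves only elements of $Y$ for every $y\in Y$.
 A closed subset spans a subcomplex $\fP_Y^\bu$ with the terms
$\R[[Y\cap X_i]]$.
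 Unions of closed subsets are closed.
 Each $d(x)$ involves only countably many elements, so every $x\in X$
lies in an at most countable closed subset.

 Consider the pairs $(Y,h)$, where $Y$ is closed and $h$ is
a null-homotopy of the restriction of $f$ to~$\fP_Y^\bu$, ordered by
extension.
 Such an $h$ is just a family of elements $h(y)$ of the appropriate
degrees satisfying $f(y)=dh(y)+h(dy)$ for all $y\in Y$.
 So the union of a chain of pairs is a pair, and there is a maximal
pair $(Y,h)$.

 If $Y\ne X$, choose a closed subset $Z\supsetneq Y$ with
$Z\setminus Y$ at most countable.
 Extend $h$ to a map $h'$ on $\fP_Z^\bu$ by zero on $Z\setminus Y$.
 The morphism of complexes $f-dh'-h'd$ vanishes on $\fP_Y^\bu$, so it
factors through $\fP_Z^\bu/\fP_Y^\bu$.
 The terms of this quotient are free on subsets of $Z\setminus Y$.
 By assumption, the induced morphism has a null-homotopy~$h''$.
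 Viewing $h''$ as a map on $\fP_Z^\bu$, we get a pair $(Z,h'+h'')$
extending $(Y,h)$, a contradiction.
\end{proof}

 Let $\sT$ be a triangulated category with coproducts.
 An object $S$ is \emph{compact} when $\Hom_\sT(S,{-})$ commutes with
coproducts.
 A shift-invariant set $\sS$ of compact objects \emph{generates} $\sT$
when every nonzero object receives a nonzero morphism from a member
of~$\sS$.
 We need three standard facts.
\begin{enumerate}
\item[(T1)] If $\sS$ generates $\sT$, then the compact objects form
the smallest thick subcategory
containing~$\sS$ \cite[Theorem~2.1]{Neem0}.
\item[(T2)] If $\sS$ generates $\sT$, then every contravariant
cohomological functor from $\sT$ to abelian groups taking coproducts
to products is representable~\cite[Theorem~3.1]{Neem0}.
\item[(T3)] Idempotents split in the bounded derived category of
an abelian category~\cite[Theorem~2.8]{BS}.
\end{enumerate}

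\begin{thm}[Positselski--\v S\v tov\'\i\v cek] \label{main-theorem}
 Let\/ $\R$ be a complete, separated topological ring having a countable
base of neighborhoods of zero formed by open right ideals.
 Assume that\/ $\R$ is topologically right coherent.
 Then the natural functor\/
$\Hot(\R\Contra_\proj)\to\sD^\bctr(\R\Contra)$ is an equivalence of
compactly generated triangulated categories, and\/ $\Xi$ is
a triangulated equivalence from\/ $\sD^\bb(\coh\R)^\sop$ onto their
full subcategory of compact objects.
\end{thm}

\begin{proof}
 Put $\sT=\Hot(\R\Contra_\proj)$; by Lemma~\ref{swindle}, we may
represent its objects by complexes of free contramodules.
 The objects $\Xi(\N^\bu)$ are compact by~\eqref{hom-from-Xi} and
Lemma~\ref{hom-to-bounded}(b).

 To see that they generate, suppose that $[\Xi(\N^\bu),\fQ^\bu]=0$ for
all~$\N^\bu$, and put $\rQ^\bu=(\fQ^\bu)^*$.
 By~\eqref{hom-from-Xi} applied to all shifts, the complex
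$\Hom_\R(\rQ^\bu,\N^\bu)$ is acyclic for every bounded complex $\N^\bu$
in $\coh\R$.
 Let $\fP^\bu$ be a complex of free contramodules on at most countable
sets.
 By Proposition~\ref{every-complex-is-limit}, its dual is the limit of
a tower of complexes in $\coh\R$ starting from zero.
 Lemma~\ref{hom-and-towers}(a) now gives
$$
 [\fP^\bu,\fQ^\bu]\simeq[\rQ^\bu,(\fP^\bu)^*]=0.
$$
 By Lemma~\ref{countable-test}, the complex $\fQ^\bu$ is contraacyclic.
 In particular $[\fQ^\bu,\fQ^\bu]=0$, so $\fQ^\bu=0$ in~$\sT$.

 The functor $\Xi$ is fully faithful by
Proposition~\ref{fully-faithful}.
 Its essential image is therefore a triangulated subcategory, which is
thick by~(T3).
 By~(T1), it consists of all the compact objects.

 Finally, the functor $\sT\to\sD^\bctr(\R\Contra)$ is fully faithful
because $\sT$ is left orthogonal to the contraacyclic complexes.
 For any complex of contramodules $\fB^\bu$, the functor
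$[{-},\fB^\bu]$ on $\sT$ is representable by~(T2).
 The universal morphism $\fP^\bu\to\fB^\bu$ has a contraacyclic cone,
which proves essential surjectivity.
\end{proof}

\Section{Flat and Projective Periodicity without Coherence}
\label{periodicity-secn}

 In this section $\R$ need not be topologically right coherent.

 The \emph{contratensor product} $\N\ocn\fB$ of a discrete module and
a contramodule is the quotient of $\N\otimes_{\mathbb Z}\fB$ by
the relations $n\otimes\sum_x r_xb_x=\sum_x nr_x\otimes b_x$, where
$(r_x)$ converges to zero; the sum on the right is finite.
 This functor preserves colimits in each argument.
 A contramodule $\fF$ is \emph{flat} if ${-}\ocn\fF$ is exact on
discrete modules.
 Projective contramodules are flat.
 We use two basic results of Positselski and
Rosick\'y~\cite[Section~6]{PR}.
\begin{enumerate}
\item[(F1)] If $\fF$ is flat, then the natural map
$\fF\to\varprojlim_m((\R/\fI_m)\ocn\fF)$ is bijective
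(Lemma~6.3 and Corollary~6.15 there).
\item[(F2)] Flat contramodules are closed under extensions, and
the functors $\N\ocn{-}$ preserve short exact sequences of flat
contramodules (Lemmas~6.7 and~6.10, Corollaries~6.8, 6.13,
and~6.15 there).
\end{enumerate}

 The next lemma is a version for towers of~\cite[Proposition~6.8]{PS}.

\begin{lem} \label{hom-as-limit}
 Let\/ $\fP^\bu$ be a complex of free contramodules whose dual is
the limit of a tower $(\N_k^\bu)$, and let\/ $\fF^\bu$ be a complex of
flat contramodules.
 Then\/ $\Hom^\R(\fP^\bu,\fF^\bu)\simeq
\varprojlim_k(\N_k^\bu\ocn\fF^\bu)$.
\end{lem}

\begin{proof}
 Given $f\colon\R[[X]]\to\fF$ and a continuous linear map
$\pi\colon\R^X\to\N$ to a discrete module, consider the finite sum
$$
 \langle\pi,f\rangle=\sum\nolimits_x\pi(e_x)\otimes f(x)\in\N\ocn\fF.
$$
 It is natural in $\N$ and~$\fF$.
 For $a\colon\R[[X]]\to\R[[Y]]$ and $g\colon\R[[Y]]\to\fF$, both
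$\langle\pi,ga\rangle$ and $\langle\pi a^*,g\rangle$ are equal to
$\sum_{x,y}\pi(e_x)a_{xy}\otimes g(y)$.
 So we obtain a map
$$
 \fF^X=\Hom^\R(\R[[X]],\fF)\rarrow
 \varprojlim\nolimits_{\rU}((\R^X/\rU)\ocn\fF),
$$
natural in $\R[[X]]$ and $\fF$, where $\rU$ ranges over the open
submodules.
 The limit can be computed over the quotients $(\R/\fI_m)^S$ with
$S\subset X$ finite.
 Hence the map is bijective for flat $\fF$, by~(F1).
 Computing the limit over the quotients $\N_k^i$ of $(\fP^{-i})^*$
instead, we get an isomorphism of bicomplexes
$\Hom^\R(\fP^{-i},\fF^j)\simeq\varprojlim_k(\N_k^i\ocn\fF^j)$.
 Totalize by taking products along the diagonals.
 These commute with the limit, and they are finite for each~$k$.
\end{proof}

\begin{thm} \label{periodicity}
 For a complex of flat contramodules\/ $\fF^\bu$, the following are
equivalent:
\begin{enumerate}
\item $\fF^\bu$ is contraacyclic;
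\item $\N\ocn\fF^\bu$ is acyclic for every discrete module\/~$\N$;
\item $\fF^\bu$ is acyclic and its contramodules of cocycles are flat.
\end{enumerate}
\end{thm}

\begin{proof}
 (2)~$\Longrightarrow$~(1)
 Let $\fP^\bu$ be a complex of free contramodules on at most countable
sets.
 Write its dual as the limit of a tower $(\N_k^\bu)$, using
Proposition~\ref{every-complex-is-limit}.
 Each $\N_k^\bu$ is bounded, so $\N_k^\bu\ocn\fF^\bu$ is acyclic.
 The transition maps between these complexes are surjective.
 Hence $\Hom^\R(\fP^\bu,\fF^\bu)$ is acyclic by
Lemmas~\ref{hom-as-limit} and~\ref{mittag-leffler}, and
Lemma~\ref{countable-test} applies.

 (1)~$\Longrightarrow$~(2)
 Since $\ocn$ preserves directed colimits, we may assume that $\N$ is
finitely generated.
 Let $z_0$ be a cocycle in $\N\ocn\fF^\bu$.
 We repeat the construction of Proposition~\ref{resolving-tower} with
$\N_0^\bu=\N$ and $c=0$, modifying each step so that the terms stay
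finitely generated and $z_0$ lifts to compatible cocycles
$z_k\in\N_k^\bu\ocn\fF^\bu$.

 Suppose that $\N_k^\bu$ and $z_k$ are given, and put $i=i_k$.
 Lemma~\ref{absorption} does not require coherence, so we can form
the complex~\eqref{step}; call it~$\M^\bu$.
 By flatness, $\M^\bu\ocn\fF^\bu\to\N_k^\bu\ocn\fF^\bu$ is surjective
with contractible kernel.
 So $z_k$ lifts to a cocycle $z\in\M^\bu\ocn\fF^\bu$.
 The only term of $\M^\bu$ that may fail to be finitely generated
is~$\M^{i-1}$.
 Consider the subcomplexes obtained by shrinking this term to a finitely
generated submodule that contains $d(\M^{i-2})$ and maps
onto~$\N_k^{i-1}$.
 They form a directed family with union~$\M^\bu$.
 Hence, for one of them, which we take as $\N_{k+1}^\bu$,
the cocycle~$z$ comes from a cocycle
$z_{k+1}\in\N_{k+1}^\bu\ocn\fF^\bu$.

 As before, the terms of the limit of this tower are $\R^\omega$ or~$0$.
 So the limit is the dual of a complex of free contramodules~$\fP^\bu$.
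 By Lemma~\ref{hom-as-limit}, the family $(z_k)$ is a cocycle in
the acyclic complex $\Hom^\R(\fP^\bu,\fF^\bu)$.
 It is therefore a coboundary, and so is its component~$z_0$.

 (3)~$\Longrightarrow$~(2) follows from~(F2).

 (2)~$\Longrightarrow$~(3)
 Let $\fC^i$ be the cokernel of $\fF^{i-1}\to\fF^i$.
 By~(2) and right exactness, the sequence
$$
 0\rarrow\N\ocn\fC^{i-1}\rarrow\N\ocn\fF^i\rarrow\N\ocn\fC^i\rarrow0
$$
is exact for all $\N$ and~$i$.
 The right exact functor ${-}\ocn\fC^{i-1}$ is thus a subfunctor of
an exact one, so it preserves monomorphisms.
 Hence all the $\fC^i$ are flat.
 Take $\N=\R/\fI_m$ and pass to the limit over~$m$.
 The transition maps are surjective, so (F1) shows that
$0\to\fC^{i-1}\to\fF^i\to\fC^i\to0$ is exact.
\end{proof}

 By~(F2), flat contramodules form an exact subcategory
$\R\Contra_\fl\subset\R\Contra$.
 Its acyclic complexes are those in condition~(3).

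\begin{cor} \label{periodicity-cor}
\textup{(a)} An acyclic complex of projective contramodules whose
contramodules of cocycles are flat is contractible. \par
\textup{(b)} The inclusion functors induce triangulated equivalences
$$
 \Hot(\R\Contra_\proj)\simeq\sD(\R\Contra_\fl)\simeq
 \sD^\bctr(\R\Contra).
$$
\end{cor}

\begin{proof}
 Part~(a): such a complex is contraacyclic, so its identity morphism is
null-homotopic.

 Part~(b): by the implication (3)~$\Rightarrow$~(1) of
Theorem~\ref{periodicity}, the first functor is fully faithful and
the second is well-defined.
 Their composition is an equivalence by~\cite[Corollary~7.4]{PSder},
which applies to any locally presentable abelian category with enough
projectives (in the coherent case, one can use
Theorem~\ref{main-theorem}).
 So any complex of flat contramodules receives a morphism with
a contraacyclic cone from a complex of projective ones.
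 By (1)~$\Rightarrow$~(3), this cone vanishes in $\sD(\R\Contra_\fl)$.
 Thus the first functor is essentially surjective.
\end{proof}

\begin{rem}
 The equivalence (2)~$\Leftrightarrow$~(3) in Theorem~\ref{periodicity}
is~\cite[Proposition~9.4(a)]{PS}.
 The equivalence (1)~$\Leftrightarrow$~(3) is~\cite[Theorem~8.6]{Neem}
for discrete rings, \cite[Theorems~5.1 and~6.1]{Pbc} for rings with
a countable base of two-sided ideals, and~\cite[Theorem~11.3]{PS} for
topologically right coherent rings with a countable base.
 To our knowledge, the common generalization is new.
 A Mittag-Leffler argument for (3)~$\Rightarrow$~(1) already appears
in~\cite{Pbc}, where it is applied to the sequence of discrete quotient
rings of $\R$ in order to reduce to Neeman's theorem.
 The towers of Proposition~\ref{every-complex-is-limit} need no quotient
rings, and their boundedness makes Neeman's theorem unnecessary.
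\end{rem}

\bigskip

\begin{thebibliography}{99}
\smallskip

\bibitem{BS}
 P.~Balmer, M.~Schlichting.
 Idempotent completion of triangulated categories.
\textit{J.~Algebra} \textbf{236}, p.~819--834, 2001.

\bibitem{Bec}
 H.~Becker.
 Models for singularity categories.
\textit{Adv.\ Math.} \textbf{254}, p.~187--232, 2014.

\bibitem{BG}
 D.~J.~Benson, K.~R.~Goodearl.
 Periodic flat modules, and flat modules for finite groups.
\textit{Pacific J.\ Math.} \textbf{196}, p.~45--67, 2000.

\bibitem{BGH}
 D.~Bravo, J.~Gillespie, M.~Hovey.
 The stable module category of a general ring.
\texttt{arXiv:1405.5768}.

\bibitem{Dal}
 G.~Dalezios.
 A note on homotopy categories of FP-injectives.
\texttt{arXiv:1803.01140}.

\bibitem{Del}
 P.~Deligne.
 Cohomologie \`a supports propres.
 SGA~4, Expos\'e~XVII, \textit{Lecture Notes in Math.} \textbf{305},
Springer, 1973.

\bibitem{ET}
 P.~C.~Eklof, J.~Trlifaj.
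 How to make Ext vanish.
\textit{Bull.\ London Math.\ Soc.} \textbf{33}, p.~41--51, 2001.

\bibitem{IS}
 T.~Irwin, S.~Solecki.
 Projective Fra\"\i ss\'e limits and the pseudo-arc.
\textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{358}, p.~3077--3096, 2006.

\bibitem{Jor}
 P.~J\o rgensen.
 The homotopy category of complexes of projective modules.
\textit{Adv.\ Math.} \textbf{193}, p.~223--232, 2005.

\bibitem{Kap}
 I.~Kaplansky.
 Projective modules.
\textit{Ann.\ of Math.} \textbf{68}, p.~372--377, 1958.

\bibitem{Kra}
 H.~Krause.
 The stable derived category of a Noetherian scheme.
\textit{Compositio Math.} \textbf{141}, p.~1128--1162, 2005.

\bibitem{Kub}
 W.~Kubi\'s.
 Fra\"\i ss\'e sequences: category-theoretic approach to universal
homogeneous structures.
\textit{Ann.\ Pure Appl.\ Logic} \textbf{165}, p.~1755--1811, 2014.

\bibitem{Neem0}
 A.~Neeman.
 The Grothendieck duality theorem via Bousfield's techniques and Brown
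representability.
\textit{J.~Amer.\ Math.\ Soc.} \textbf{9}, p.~205--236, 1996.

\bibitem{Neem}
 A.~Neeman.
 The homotopy category of flat modules, and Grothendieck duality.
\textit{Invent.\ Math.} \textbf{174}, p.~255--308, 2008.

\bibitem{Pbc}
 L.~Positselski.
 A contramodule generalization of Neeman's flat and projective module
theorem.
\texttt{arXiv:2408.10928}.

\bibitem{PR}
 L.~Positselski, J.~Rosick\'y.
 Covers, envelopes, and cotorsion theories in locally presentable
abelian categories and contramodule categories.
\textit{J.~Algebra} \textbf{483}, p.~83--128, 2017.

\bibitem{PSder}
 L.~Positselski, J.~\v S\v tov\'\i\v cek.
 Derived, coderived, and contraderived categories of locally presentable
abelian categories.
\textit{J.~Pure Appl.\ Algebra} \textbf{226}, article 106883, 2022.

\bibitem{PSsp}
 L.~Positselski, J.~\v S\v tov\'\i\v cek.
 Topologically semiperfect topological rings.
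\textit{Algebr.\ Represent.\ Theory} \textbf{27}, p.~245--278, 2024.

\bibitem{PS}
 L.~Positselski, J.~\v S\v tov\'\i\v cek.
 Compact generators of the contraderived category of contramodules.
\texttt{arXiv:2412.20494}.

\bibitem{Roo}
 J.-E.~Roos.
 Locally Noetherian categories and generalized strictly linearly compact
rings. Applications.
\textit{Lecture Notes in Math.} \textbf{92}, Springer, 1969,
p.~197--277.

\bibitem{SaoSt}
 M.~Saor\'\i n, J.~\v S\v tov\'\i\v cek.
 On exact categories and applications to triangulated adjoints and model
structures.
\textit{Adv.\ Math.} \textbf{228}, p.~968--1007, 2011.

\bibitem{Sto}
 J.~\v S\v tov\'\i\v cek.
 On purity and applications to coderived and singularity categories.
\texttt{arXiv:1412.1615}.

\end{thebibliography}

\end{document}
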